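\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\K}{\mathcal K}

\begin{document}
\title{Slow acoustic phonons make a one-dimensional metal-insulator transition first order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a chain of strongly repelling electrons near half filling, coupled by a deformation potential to quantum acoustic phonons. It has been argued that the doping-driven metal-insulator transition stays continuous whenever the phonon-induced attraction $W$ is small compared with the hopping $t$. We prove that this criterion fails for slow phonons. In the $U=\infty$ Hubbard model, and in the $t$-$J$ model with small $J$, the transition is first order for every $W>0$ once the phonon energy $\ep$ is small enough, even in the presence of a finite-range repulsion. The hole density jumps by at least a constant times $(W/t)^{14}/\ln^8(t/\ep)$. The resulting phase separation is driven by a Casimir attraction between self-trapped holes. The proof keeps the full band dispersion and the full retardation of the interaction.
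\end{abstract}
\maketitle

\section{Introduction}

The carriers of a lightly doped one-dimensional (1D) Mott insulator are slow, and their compressibility diverges at the metal-insulator transition (MIT). Such a fluid looks very vulnerable to the attraction mediated by the lattice. The question is whether a weak electron-phonon coupling can destroy the continuous commensurate-incommensurate transition of the rigid chain.

Loss and Martin~\cite{LM} added low-momentum acoustic phonons to the Luttinger liquid of the Hubbard model. They found that any coupling produces a Wentzel-Bardeen instability before half filling is reached. Fabrizio, Castellani and Di Castro~\cite{FCD} objected that the carriers become dilute spinless fermions, for which the direct and exchange parts of a short-range attraction cancel. They concluded that the coupling must be compared with the bare bandwidth, and that at weak coupling no phase separation precedes the MIT. They also argued that the transition remains of the standard type at low phonon frequency.

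Later work has not, to our knowledge, changed this criterion. A semiclassical treatment of one Mott soliton coupled to acoustic phonons gives an instability only at a finite coupling~\cite{CCB}. Phase separation next to the insulator has been found numerically with optical phonons of finite coupling, in infinite dimensions~\cite{Capone} and in a chain with nonlocal coupling~\cite{JS}. First-order lock-in transitions are known in classical soliton theories with long-range forces~\cite{Horovitz,LMC}, and phase separation is found near a quantum Ising point coupled to a gapless boson~\cite{ARBA}. The closest rigorous result points the other way: for a classical local deformation in the 1D continuum, impenetrable polarons do not bind at any coupling~\cite{FLST}. On the other hand, the zero-point motion of gapless phonons produces a power-law Casimir force between impurities~\cite{SK,PBE}. This force is absent from both the classical theory and the one-phonon-exchange approximation.

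In this paper we prove that the Casimir force decides the order of the MIT when the phonons are slow. For any nonzero coupling, however small compared with the bandwidth, a sufficiently small sound velocity makes the hole density jump at the transition. This holds for the $U=\infty$ chain on which the explicit calculations of Ref.~\onlinecite{FCD} were done. It survives a small exchange interaction and any given finite-range repulsion.

\section{The $t$-$J$ chain near half filling}
\label{sec:model}

We set $\hbar$, the lattice spacing and the hopping $t$ equal to one. The electrons occupy an open box of $L$ sites without double occupancy. Their density is $\rho_x$, and $n_x=1-\rho_x$ is the density of holes. The Hamiltonian is
\begin{align}
H={}&-\sum_{x,\sigma}\big(\tilde c^\dagger_{x\sigma}\tilde c_{x+1\sigma}+{\rm h.c.}\big)
+J\sum_x\Big({\bf S}_x\cdot{\bf S}_{x+1}-\tfrac14\rho_x\rho_{x+1}\Big)
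+\sum_{x<y}V_{y-x}n_xn_y\nonumber\\
&-g\sum_x n_x(u_{x+1}-u_x)
+\sum_x\Big[\frac{p_x^2}{2\zeta}+\frac{\zeta\ep^2}{2}(u_{x+1}-u_x)^2\Big].
\label{H}
\end{align}
The repulsion obeys $0\le V_r\le V_{\max}$ and vanishes for $r>r_0$. Each exchange term lies between $-J$ and $0$. The case $J=V=0$ is the $U=\infty$ Hubbard model.

The elastic chain has springs $-M\le x\le M$ and free ends, and we let $M\to\infty$ at fixed $L$. The phonon frequencies are then $\omega_q=2\ep|\sin(q/2)|$. In terms of $v_x=g(u_{x+1}-u_x)$ and its conjugate momentum $\Pi_x$, the second line of Eq.~(\ref{H}) reads
\begin{equation}
\sum_x\Big[\frac{v_x^2}{2W}-v_xn_x+\frac{W\ep^2}{2}(\Pi_{x+1}-\Pi_x)^2\Big],
\qquad W=\frac{g^2}{\zeta\ep^2},
\label{Hph}
\end{equation}
where $\Pi_x=0$ outside the elastic chain and the center of mass has been dropped.

The two earlier views are easily stated in this notation. Free spinless holes of small density $\delta$ have inverse compressibility $2\pi^2\delta$. Subtracting the forward-scattering attraction $W$ gives a Wentzel-Bardeen point at $\delta\simeq W/2\pi^2$. The complete static interaction, however, is $-\frac W2\sum_xn_x^2=-\frac W2\sum_x n_x$, which only shifts the chemical potential. This is the cancellation found in Ref.~\onlinecite{FCD}. Any instability must therefore come from retardation.

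From $H$ we subtract the free zero-point energy and $e_0L$, where $e_0\in[-J,0]$ is the energy per site of the undoped spin chain. Let $E(N,L)$ be the ground-state energy with $N$ holes. Joining two spin chains lowers their energy by an amount between $0$ and $J$, so that
\begin{equation}
0\le E(0,L)\le J .
\label{ins}
\end{equation}
The grand potential and the pressure of the holes are
\[
\Omega(L)=\min_N\,[E(N,L)-\mu N],\qquad P(\mu)=-\lim_{L\to\infty}\Omega(L)/L .
\]
The function $P$ is convex and its derivative is the hole density. It vanishes up to a critical value $\mu_c$, which locates the MIT. We call $\delta_c$ its right derivative at $\mu_c$. A continuous transition has $\delta_c=0$.

Our result is the following. {\it Fix $W_{\max}$, $V_{\max}$ and $r_0$. There are constants $c_0,c>0$, depending only on these numbers, such that for}
\begin{equation}
0<W\le W_{\max},\qquad 0<\ep\le c_0W^{18},\qquad 0\le J\le\ep^2
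\label{regime}
\end{equation}
{\it the transition is first order, with}
\begin{equation}
\frac{c\,W^{14}}{\ln^8(1/\ep)}\le\delta_c\le\frac{\sqrt W}{2}.
\label{main}
\end{equation}
The energy per site $e(\delta)=\sup_\mu[\mu\delta-P(\mu)]$ thus equals $\mu_c\delta$ for $0\le\delta\le\delta_c$. In this range the chain separates into the insulator and a phase of hole density $\delta_c$.

The proof involves one length and two energies,
\begin{equation}
\ell=\big\lceil C_0W^{-3/2}\ln(1/\ep)\big\rceil,\qquad
\theta=\frac{\ell\ep^2}{W^3},\qquad
\Delta=\frac{W^2\ep}{\ell^7}.
\label{scales}
\end{equation}
It rests on three facts.
\begin{itemize}
\item[(1)] The holes are self-trapped and heavy. Confining the edge of a cluster to a region of size $\ell$, or emptying an almost empty interval, costs an energy of order $\theta$.
\item[(2)] Two clusters whose edges are held a distance of order $\ell$ apart gain an energy of order at least $\Delta$, whatever their size.
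\item[(3)] Two clusters separated by an empty interval of length $r$ gain at most an energy of order $\ep\ln(1/\ep)/r$.
\end{itemize}
Since $\theta\ll\Delta$, a dilute state can be cut at a long empty interval and rejoined with a lower energy.

Below, $c$ and $C$ denote positive constants that depend only on $W_{\max},V_{\max},r_0$. The constant $C_0$ is large, so that in particular $\ell\ge\max\{3,r_0,2\ln(1/\ep)\}$, and $c_0$ is chosen last. By Eq.~(\ref{regime}), this choice makes any given expression $\ep W^{-a}\ln^k(1/\ep)$ with $0\le a<18$ as small as we wish. This applies in particular to $\theta/\Delta\le C\ep W^{-17}\ln^8(1/\ep)$.

\section{The retarded interaction}
\label{sec:kernel}

Hopping does not permute the electrons of an open chain. We label the spins by their order~\cite{OS} and rotate every second one by $\pi$ about the $z$ axis. All off-diagonal electronic matrix elements are then nonpositive. The electronic problem at inverse temperature $\beta$ therefore defines a positive weight $d\nu$ on periodic histories of the spins and of the hole positions $x_1<\dots<x_N$. Following Feynman~\cite{Feynman}, the partition function divided by that of the free phonons is
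\begin{align}
Z&=\int d\nu\,\Big\langle\exp\sum_i\int_0^\beta v_{x_i(\tau)}(\tau)\,d\tau\Big\rangle_v
\label{Zv}\\
&=\int d\nu\,\exp\frac12\sum_{i,j}\int_0^\beta\!\!\int_0^\beta
D_\beta\big(x_i(\tau)-x_j(\tau'),\tau-\tau'\big)\,d\tau\,d\tau' .
\label{ZD}
\end{align}
The Gaussian field $v$ has covariance $D_\beta(x,\tau)=\sum_nD(x,\tau+n\beta)$, where
\begin{equation}
D(x,\tau)=W\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,\frac{\omega_q}{2}\,e^{-\omega_q|\tau|}\cos qx .
\label{Dq}
\end{equation}
At finite $M$ the $q$ integral is replaced by a spectral measure of the finite chain, which converges weakly to the one in Eq.~(\ref{Dq}). The limit has no atom at $\omega=0$, so the kernels converge in $L^1(d\tau)$. Hence $\beta^{-1}\ln Z$ converges uniformly in $\beta$, and the limits $M\to\infty$ and $\beta\to\infty$ exist and commute.

The Fourier transform of $D$ in time is (see also Ref.~\onlinecite{PBE})
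\begin{equation}
\hat D(x,\xi)=W\big[\delta_{x,0}-\tanh(\eta/2)\,e^{-\eta|x|}\big],
\qquad |\xi|=2\ep\sinh(\eta/2).
\label{Dxi}
\end{equation}
For $x\ge1$ this gives a second representation,
\begin{equation}
D(x,\tau)=-\frac{W\ep}{\pi}\int_0^\infty d\eta\,\sinh(\eta/2)\,e^{-\eta x}\cos\xi\tau .
\label{Deta}
\end{equation}
We need two estimates. The difference $|D(x+1,\tau)-D(x,\tau)|$ is at most $CW\ep(1+\ep|\tau|)^{-3}$ by Eq.~(\ref{Dq}), and at most $CW\ep(1+|x|)^{-3}$ by Eq.~(\ref{Deta}). Therefore
\begin{equation}
\int d\tau\,|D(x+1,\tau)-D(x,\tau)|\le\frac{CW}{(1+|x|)^2}.
\label{grad}
\end{equation}
A second difference in $x$ inserts $4\sinh^2(\eta/2)$ in Eq.~(\ref{Deta}). Using $\cos\xi\tau\ge1-\xi^2\tau^2/2$, we find
\begin{equation}
2D(x,\tau)-D(x+1,\tau)-D(x-1,\tau)\ge\frac{cW\ep}{x^4}
\quad\text{for }x\ge3,\ \ep|\tau|\le cx .
\label{curv}
\end{equation}
The same bounds hold for $D_\beta$: the first with the integral taken over one period, and the second for large $\beta$ on any fixed range of $x$.

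Consider now two disjoint boxes which interact only through the common elastic chain. By Eq.~(\ref{ZD}),
\begin{equation}
Z_{12}=Z_1Z_2\,\langle e^{B}\rangle_0,\qquad
B=\sum_{x\in1}\sum_{y\in2}\int_0^\beta\!\!\int_0^\beta
D_\beta(y-x,\tau'-\tau)\,n_x(\tau)n_y(\tau')\,d\tau\,d\tau' ,
\label{two}
\end{equation}
where $\langle\cdot\rangle_0$ averages over independent histories of the two boxes. The mean densities do not depend on $\tau$, and $\hat D(x,0)=0$ for $x\neq0$. Hence
\begin{equation}
\langle B\rangle_0=0,
\label{mean}
\end{equation}
and Jensen's inequality gives $Z_{12}\ge Z_1Z_2$.

Restricting the holes or deleting exchange terms can only raise the energy. Together with Eq.~(\ref{ins}), this gives
\begin{equation}
\Omega(L')\le\Omega(L)+J\quad(L'\ge L),\qquad
\Omega(L_1+L_2+r_0)\le\Omega(L_1)+\Omega(L_2)+J .
\label{sub}
\end{equation}
By subadditivity $P(\mu)$ exists, and it is positive as soon as $\Omega(L)<-J$ for one value of $L$.

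We can now locate $\mu_c$. Put one hole in the lowest orbital $\psi$ of a box of $L_0=\lceil4\pi^2/W\rceil$ sites, and displace the phonon vacuum by $v_x=W\psi_x^2$. Since $\sum_x\psi_x^4\ge1/L_0$, this Pekar-type trial state gives
\[
E(1,L_0)\le-2+\frac{\pi^2}{L_0^2}-\frac{W}{2L_0}+JL_0\le-2-\frac{W}{4L_0}+JL_0 .
\]
In the regime (\ref{regime}) it follows that
\begin{equation}
\mu_c\le-2-2b,\qquad b=\frac{W}{16L_0},\qquad cW^2\le b\le CW^2 .
\label{b}
\end{equation}
In the other direction, for fixed hole positions the phonon terms are at least $-WN/2$, and the subtracted exchange energy is nonnegative. Thus $\mu_c\ge-2-W/2$ and $e(\delta)\ge-(2/\pi)\sin\pi\delta-W\delta/2$. We combine this with $e(\delta_c)\le-2\delta_c$ and $\sin\pi\delta\le\pi\delta(1-\delta^2)$, and obtain the upper bound in Eq.~(\ref{main}).

From now on we fix $\mu$ with $\mu_c<\mu\le-2-b$.

\section{Self-trapping of the holes}
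\label{sec:trap}

In this Section $M$ is large but finite, so that $\K=H-\mu N-\Omega(L)\ge0$ has a ground state $\Psi$ of definite $N$, with $\K\Psi=0$. Averages and probabilities refer to $|\Psi|^2$. The integers selected below take finitely many values. They can be kept fixed along a sequence $M\to\infty$, so the resulting inequalities between ground-state energies hold for the infinite elastic chain.

We start from two operator inequalities, valid for any hole $i$, site $y$ and real $s$:
\begin{align}
\K&\ge b-v_{x_i},\label{remove}\\
\K&\ge\frac sW\Big(v_y-Wn_y-\frac s2\Big).\label{shift}
\end{align}
The second expresses the positivity of $\K$ after the unitary shift $v_y\to v_y-s$. For the first, bound the hopping of hole $i$ below by $-2$ and drop its repulsion. The rest of $\K$ is diagonal in $x_i$. In the block $x_i=y$, set aside the term $-\mu-v_y$, place an electron on $y$, and add its nonpositive exchange terms. The result is a restriction of $\K$ with $N-1$ holes, and is therefore nonnegative. Hence $\K\ge-2-\mu-v_{x_i}$, which implies Eq.~(\ref{remove}).

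We also use the standard localization formula~\cite{CFKS}. If $f$ is a bounded real Lipschitz function of the hole configuration and of $v$, then
\begin{equation}
\langle f\Psi|\K|f\Psi\rangle=\tfrac12\langle[f,[\K,f]]\rangle
\le\frac12\Big\langle\sum_{\rm hops}(f'-f)^2\Big\rangle+2W\ep^2\big\langle|\nabla_vf|^2\big\rangle ,
\label{IMS}
\end{equation}
where $f'$ is the value of $f$ after the hop. Cutoffs in $v$ are thus cheap. Cutoffs in the hole positions are cheap if they are placed where a hole is unlikely to be.

To find such places we use Agmon's method~\cite{Agmon}. Fix a hole $i$, a site $a$ and a function $w(v)\ge0$ with $|\nabla w|\le1$. Put
\[
d=|x_i-a|+\frac{8\ell}{b}\,w(v),\qquad
\gamma=\min\Big\{1,\frac b4,\frac{b^2}{32W}\Big\}\ge cW^3 .
\]
Suppose that the right side of Eq.~(\ref{remove}), or that of Eq.~(\ref{shift}), is at least $\gamma$ wherever $d<\ell$. Take $f=(e^{-\kappa d}-e^{-\kappa\ell})_+$ with $\kappa^2=\gamma/40$. Since $W\ep^2(8\ell/b)^2\le1$, Eq.~(\ref{IMS}) gives
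\[
\gamma\langle f^2\rangle\le10\kappa^2\big\langle e^{-2\kappa d}\,{\bf 1}(d<\ell+1)\big\rangle
\le\frac\gamma2\Big[\langle f^2\rangle+e^{-2\kappa\ell}\Prob(|x_i-a|\le\ell)\Big].
\]
We choose $C_0$ so that $4e^{-2\kappa\ell}\le\ep^2$. Then $f\ge1/2$ at $d=0$, and $\Prob(d=0)\le\ep^2\Prob(|x_i-a|\le\ell)$.

We apply this twice. First take $w=\max_{|y-a|\le\ell}(v_y-5b/8)_+$. Then $d<\ell$ implies $v_{x_i}<3b/4$, and Eq.~(\ref{remove}) yields
\begin{equation}
\Prob\big(x_i=a,\ v_y\le\tfrac58b\text{ for all }|y-a|\le\ell\big)\le\ep^2\Prob(|x_i-a|\le\ell).
\label{A1}
\end{equation}
Next let $X=x_N$ be the last hole, fix $y\ge a+\ell$, and take $w=(3b/8-v_y)_+$. Now $d<\ell$ implies $n_y=0$ and $v_y>b/4$. Equation~(\ref{shift}) with $s=b/4$ yields
\begin{equation}
\Prob\big(X=a,\ v_y\ge\tfrac38b\big)\le\ep^2\Prob(|X-a|\le\ell)\qquad(y\ge a+\ell).
\label{A2}
\end{equation}
In words, each hole stays near a potential well, and wells are rare far beyond the last hole.

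\subsection{Pinning the last hole}

Assume $\Omega(L)<0$, so that $N\ge1$. We localize the position $a$ of the last well by means of
\[
\phi_a=\Big(1-\frac8b\Big[(b/2-v_a)_++\max_{a<y\le a+4\ell}(v_y-b/2)_+\Big]\Big)_+,
\qquad f_a=\phi_a\,{\bf 1}(|X-a|\le2\ell).
\]
Where $\phi_a\ne0$ we have $v_a>3b/8$, and $v_y<5b/8$ for $a<y\le a+4\ell$. A hop can change $f_a$ only if $X-a$ is $2\ell$ or $2\ell+1$, where Eq.~(\ref{A1}) applies, or $-2\ell$ or $-2\ell-1$, where Eq.~(\ref{A2}) applies. Since $|\nabla\phi_a|^2\le128/b^2$, summing Eq.~(\ref{IMS}) over $a$ gives
\[
\sum_a\langle f_a\Psi|\K|f_a\Psi\rangle\le C\ell\,(\ep^2+W\ep^2/b^2)\le C\theta .
\]

By Eqs.~(\ref{A1}) and (\ref{A2}), with probability at least $1-C\ell^2\ep^2\ge1/2$, some site within $\ell$ of $X$ has $v>5b/8$ and all sites of $[X+\ell,X+5\ell]$ have $v<3b/8$. On this event $f_a=1$ for the last site $a<X+\ell$ with $v_a>b/2$. Hence $\sum_a\langle f_a^2\rangle\ge1/2$, and for some $a$ the normalized state $f_a\Psi$ has $\langle\K\rangle\le C\theta$.

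Set $L'=\min\{a+2\ell,L\}+1$. We call {\it window} the last $4\ell+2$ sites of the box $[1,L']$, or the whole box if it is shorter. The {\it pinned box} is the $N$-hole system on $[1,L']$ with three changes:
\begin{itemize}
\item[(i)] $X$ is restricted to the window;
\item[(ii)] all exchange terms touching the window are deleted;
\item[(iii)] a potential $\Gamma\,{\bf 1}(X=L')$, with $\Gamma\ge0$, is added.
\end{itemize}
In the state $f_a\Psi$ the last hole lies in the window and there are no holes at or beyond $L'$. Deleting the exchange terms costs at most $C\ell J\le C\theta$. The undoped piece beyond $L'$ is then detached, and its energy is nonnegative. The ground-state energy of the pinned box therefore obeys, for every $\Gamma$,
\begin{equation}
E^{\rm pin}-\mu N\le\Omega(L)+C\theta,\qquad L'\le L+1 .
\label{pin}
\end{equation}

We shall also need a crude bound in the opposite direction:
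\begin{equation}
E^{\rm pin}-\mu N\ge\Omega(L')\ge\Omega(L'-1)-C\ge\Omega(L)-C .
\label{crude}
\end{equation}
For the middle step, delete the hopping and exchange on the last bond, which have total norm at most $1+J$. A hole on the last site is then immobile, and a shift of $v_{L'}$ shows that it contributes at least $-\mu-W/2$. The last step is Eq.~(\ref{sub}).

\subsection{Emptying an interval}

Let $I_0$ be an interval of $r-1$ sites, with $r>\ell$. Let $I\subset[1,L]$ be obtained by adding $\ell+1$ sites on each side, and let $N_I$ be the number of holes in $I$. Suppose that, for a sufficiently small constant $c_1$,
\begin{equation}
\langle N_I\rangle\le c_1W,\qquad r\ep^2\le c_1W^6 .
\label{dilute}
\end{equation}

We first show that wells are unlikely in $I$. Let $f(v_y)$ rise linearly from $0$ at $3b/8$ to $1$ at $b/2$, and be constant elsewhere. Equations (\ref{shift}) and (\ref{IMS}), with $s=b/4$, give
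\[
\frac b{4W}\Big[\frac b4\langle f^2\rangle-W\langle n_y\rangle\Big]\le\frac{128W\ep^2}{b^2},
\qquad\text{hence}\qquad
\Prob(v_y>b/2)\le\frac{C\langle n_y\rangle}{W}+\frac{C\ep^2}{W^6}.
\]
Now take
\[
f=\Big(1-\frac8b\max_{y\in I}(v_y-b/2)_+\Big)_+\,{\bf 1}(\text{no hole in }I_0).
\]
By the last estimate and Eq.~(\ref{dilute}), $\langle f^2\rangle\ge1/2$. A hop changes $f$ only if it crosses an end of $I_0$ while $v<5b/8$ throughout $I$. By Eq.~(\ref{A1}), summed over $i$, such hops contribute at most $C\ell\ep^2$ to Eq.~(\ref{IMS}). The gradient term is at most $CW\ep^2/b^2$. The normalized state $f\Psi$ thus has $\langle\K\rangle\le C\theta$.

We delete the two exchange terms at the ends of $I_0$, at a cost of at most $2J$, and discard $I_0$, whose energy is nonnegative. This leaves two boxes of lengths $L_1$ and $L_2$, with $L_1+L_2=L-r+1$, coupled only by the phonons. For some division of the holes between them, their joint ground-state energy obeys
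\begin{equation}
E_{12}-\mu N\le\Omega(L)+C\theta .
\label{wall}
\end{equation}

\section{The Casimir attraction}
\label{sec:casimir}

Once the holes are confined to separate boxes, their interaction can be estimated from the path integral, a strategy used for polarons in Ref.~\onlinecite{FLST}. Because of Eq.~(\ref{mean}), the interaction here is entirely due to fluctuations. We bound it from both sides, uniformly in the numbers of holes.

\subsection{Pinned edges at distance $\ell$}

We begin with a single pinned box, and with the joint measure of the histories and of $v$ defined by Eq.~(\ref{Zv}). We divide $[0,\beta]$ into blocks $T_k$ of duration $h=1/12$, taking $\beta/h$ a large integer. Let $z$ be the position of the last hole at the start of a given block. Each of the following three events has probability at most $1/4$.
\begin{itemize}
\item[(a)] {\it The last hole hops during the block.} Apply $\langle F\rangle\le\ln\langle e^F\rangle$ with $F$ equal to $\ln2$ times its total number of hops. The factor $e^F$ doubles its hopping amplitude, which lowers the energy by at most $2$. The mean number of hops per unit time is thus at most $2/\ln2<3$.
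\item[(b)] {\it $z=L'$.} Take $F=\Gamma\int{\bf 1}(X=L')\,d\tau$, which removes the potential (iii). Equations (\ref{pin}) and (\ref{crude}) give $\Gamma\Prob(z=L')\le C$ for large $\beta$. We fix $\Gamma$ to be a large constant.
\item[(c)] {\it $\int_{T_k}|v_{z+1}-v_z|\,d\tau$ exceeds a large constant.} Given the histories, $v$ is Gaussian with covariance $D_\beta$ and mean $\sum_x\int D_\beta(y-x,\tau-\tau')n_x(\tau')\,d\tau'$ at $(y,\tau)$. Since $n_x\le1$, Eq.~(\ref{grad}) bounds the mean of $v_{z+1}-v_z$ by $CW$. Its variance is bounded too, and Markov's inequality applies.
\end{itemize}

Let $\mathcal G$ stand for the following data: the field $v$, the history of the ordered spins, the paths of all holes but the last, and the values of $X$ at the ends of the blocks. By (ii), the exchange weights do not involve $X$. The remaining weight of $X$ is local in time, so its segments $X_k$ on the different blocks are independent given $\mathcal G$.

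Let $q_k$ be the conditional probability that $X_k$ is constant, with $q_k=0$ if (b) or (c) occurs. Then $\langle q_k\rangle\ge1/4$. If $q_k>0$, the hole may also make an {\it excursion}: it hops to $z+1$, stays there for a time at least $h/2$, and returns. The two hopping times range over a set of area $h^2/8$, and the action differs from that of the constant path by at most $C$. An excursion thus has conditional probability at least $cq_k$. For two conditionally independent copies $X_k$ and $\tilde X_k$ we obtain
\begin{equation}
\Prob(X_k\text{ constant},\ \tilde X_k\text{ an excursion})\ge c\langle q_k^2\rangle\ge c/16 .
\label{exc}
\end{equation}

Now take the pinned boxes obtained from lengths $L_1$ and $L_2$, with $\Omega(L_1),\Omega(L_2)<0$. Reflect the second one, and place it to the right of the first with $\ell$ undoped sites in between, so that the windows face each other. Primes will refer to the second box.

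Condition on the whole history of the first box and on $\mathcal G'$. Then $B$ in Eq.~(\ref{two}) is a constant plus $\sum_lY_l$, where the contributions $Y_l$ of the segments $X'_l$ are independent. By Eq.~(\ref{grad}), each $Y_l$ varies over a range of at most $C\ell\sum_{x\ge\ell}Wx^{-2}\le C$. For such a variable
\[
\ln\langle e^Y\rangle=\langle Y\rangle+\int_0^1(1-s)\Var_s(Y)\,ds\ge\langle Y\rangle+c\Var(Y).
\]
Here $\Var_s$ is the variance with the normalized weight $e^{sY}$, and the inequality holds because this weight is at least $e^{-C}$. We apply Jensen's inequality to the remaining average and use Eq.~(\ref{mean}), obtaining
\begin{equation}
\ln\langle e^B\rangle_0\ge c\sum_l\langle\Var(Y_l)\rangle_0
=\frac c2\sum_l\big\langle[Y_l(X'_l)-Y_l(\tilde X'_l)]^2\big\rangle_0 .
\label{var1}
\end{equation}

Next condition on $\mathcal G$, $\mathcal G'$, $X'_l$ and $\tilde X'_l$. The difference in Eq.~(\ref{var1}) is a constant plus a sum of independent contributions of the segments $X_k$. Its mean square is at least the sum of their variances. Therefore
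\begin{equation}
\ln\langle e^B\rangle_0\ge c\sum_{k,l}\langle Q_{kl}^2\rangle_0 ,
\label{var2}
\end{equation}
where
\begin{gather*}
Q_{kl}=B_{kl}(X_k,X'_l)-B_{kl}(\tilde X_k,X'_l)-B_{kl}(X_k,\tilde X'_l)+B_{kl}(\tilde X_k,\tilde X'_l),\\
B_{kl}(X_k,X'_l)=\int_{T_k}\!d\tau\int_{T_l}\!d\tau'\,D_\beta\big(X'_l(\tau')-X_k(\tau),\tau'-\tau\big).
\end{gather*}

By Eq.~(\ref{exc}) and the independence of the boxes, with probability at least $c$ the segments $X_k$ and $X'_l$ are constant, equal to $z$ and $z'$, while both copies are excursions. On this event $Q_{kl}$ is the second difference of $D_\beta$ at $x=z'-z-1$, integrated over two time intervals of length at least $h/2$. Since $\ell\le x\le10\ell$, Eq.~(\ref{curv}) gives $|Q_{kl}|\ge cW\ep/\ell^4$ whenever the blocks are within a time $c\ell/\ep$ of each other. There are at least $c\beta\ell/\ep$ such pairs, so that
\[
\ln\langle e^B\rangle_0\ge c\,\beta\,\frac\ell\ep\Big(\frac{W\ep}{\ell^4}\Big)^2=c\beta\Delta .
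\]

The joined system differs from Eq.~(\ref{H}) only by restrictions on the holes and by nonnegative terms. Letting $\beta\to\infty$ and using Eqs.~(\ref{ins}), (\ref{sub}) and (\ref{pin}), we arrive at
\begin{equation}
\Omega(L)\le\Omega(L_1)+\Omega(L_2)+C\theta-c\Delta
\qquad\text{for all }L\ge L_1+L_2+\ell+2 .
\label{join}
\end{equation}

\subsection{Arbitrary boxes at distance $r$}

Consider next two unmodified boxes, the first ending at site $0$ and the second starting at site $r>\ell$. Let $\langle\cdot\rangle$ be the average in the coupled system. Since $Z_1Z_2/Z_{12}=\langle e^{-B}\rangle$, we have $\ln(Z_{12}/Z_1Z_2)\le\langle B\rangle$. Between the boxes the kernel (\ref{Dxi}) factorizes, and couples
\[
A=\sum_{x\le0}e^{\eta x}n_x\qquad\text{to}\qquad A'=\sum_{y\ge r}e^{-\eta(y-r)}n_y .
\]
The Schwarz inequality gives
\begin{equation}
\frac{\langle B\rangle}{\beta}\le\frac W\beta\sum_{\xi\ne0}\tanh(\eta/2)\,e^{-\eta r}
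\sqrt{\chi_A(\xi)\chi_{A'}(\xi)} .
\label{Bsum}
\end{equation}
The sum runs over Matsubara frequencies, and $\chi_O(\xi)=\int_0^\beta\langle O(\tau)O(0)\rangle e^{i\xi\tau}d\tau$.

We bound $\chi_A$ by sum rules, derived at finite $M$ and then passed to the limit. For Hermitian $O$ and $\xi\neq0$,
\[
\chi_O(\xi)=\sum_{m,n}\frac{w_{mn}|O_{mn}|^2}{(E_n-E_m)^2+\xi^2},\qquad
\sum_{m,n}w_{mn}|O_{mn}|^2=\langle[O,[H,O]]\rangle ,
\]
with $w_{mn}=(E_n-E_m)(e^{-\beta E_m}-e^{-\beta E_n})/{\rm Tr}\,e^{-\beta H}\ge0$. Hence $\sqrt{\chi_O}$ obeys the triangle inequality, and both $\xi^2\chi_O$ and $\chi_{i[H,O]}$ are at most $\langle[O,[H,O]]\rangle$.

For $O=A$ only the hopping contributes to the double commutator, so that
\begin{equation}
\chi_A\le\xi^{-2}\sum_{x\le0}\big(e^{\eta x}-e^{\eta(x-1)}\big)^2=\xi^{-2}\tanh(\eta/2).
\label{chi1}
\end{equation}
A second bound uses the large ionic mass. By Eq.~(\ref{Hph}), $n_x=v_x/W+i[H,\Pi_x]$. Write $A=\sum_x\alpha_xn_x$, with $\alpha_x=e^{\eta x}$ for $x\le0$ and $\alpha_x=e^{-\eta x}(1-x/r)_+$ for $x\ge0$. Applying the sum rules to $\sum_x\alpha_xv_x$ and $\sum_x\alpha_x\Pi_x$, we find for $\eta\le1$
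\begin{equation}
\chi_A\le\frac2W\sum_x\Big[\frac{\ep^2}{\xi^2}(\alpha_{x+1}-\alpha_x)^2+\alpha_x^2\Big]
\le\frac CW\Big(\frac1\eta+\frac1{\eta^2r}\Big).
\label{chi2}
\end{equation}
Both bounds also hold for $A'$.

We insert Eq.~(\ref{chi2}) in Eq.~(\ref{Bsum}) for $\ep^2/r\le\eta\le1$, and Eq.~(\ref{chi1}) otherwise. As $\beta\to\infty$ the sum becomes an integral, with $d\xi=\ep\cosh(\eta/2)\,d\eta$. The ground-state energies thus satisfy
\begin{align}
E_1+E_2-E_{12}&\le\frac{CW}{\ep}\Big(\int_0^{\ep^2/r}+\int_1^\infty\Big)e^{-\eta r}d\eta
+C\ep\int_{\ep^2/r}^1\Big(1+\frac1{\eta r}\Big)e^{-\eta r}d\eta\nonumber\\
&\le\frac{C\ep\ln(1/\ep)}{r},
\label{cut}
\end{align}
where we used $e^{-r}\le\ep^2$.

\section{The density jump}

We can now prove the lower bound in Eq.~(\ref{main}). With a large constant $C_1$, set
\[
r=\Big\lceil\frac{C_1\ep\ln(1/\ep)}{\Delta}\Big\rceil
=\Big\lceil\frac{C_1\ell^7\ln(1/\ep)}{W^2}\Big\rceil,\qquad
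\delta_*=\frac{c_1W}{16\,r}.
\]
Then $r\ge\ell+3$. The second condition in Eq.~(\ref{dilute}) holds because $r\ep^2/W^6\le C[\ep W^{-37/4}\ln^4(1/\ep)]^2$.

Since $\mu>\mu_c$, we have $\Omega(L)<0$ for all large $L$. Take $L$ so large that this holds for all lengths at least $L/4$. Suppose that the ground state considered in Sec.~\ref{sec:trap} has $N<\delta_*L$.

The middle half of the box contains at least $L/16r$ disjoint intervals of $r+2\ell+1$ sites. One of them, $I$, has $\langle N_I\rangle\le c_1W$. Equations (\ref{wall}) and (\ref{cut}) then give
\[
\Omega(L_1)+\Omega(L_2)\le\Omega(L)+C\theta+\frac{C\Delta}{C_1},
\]
with $L_1,L_2\ge L/4$ and $L=L_1+L_2+r-1\ge L_1+L_2+\ell+2$. Adding Eq.~(\ref{join}), we obtain
\[
c\Delta\le C\theta+\frac{C\Delta}{C_1}.
\]
Here $c$ and $C$ do not depend on $C_1$. The inequality is false if we take $C_1$ large and then $c_0$ small, since $\theta/\Delta$ can be made arbitrarily small.

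For every large $L$, therefore, some minimizer of $E(N,L)-\mu N$ has $N\ge\delta_*L$. Using it as a trial state at $\mu'>\mu$ gives $P(\mu')\ge P(\mu)+\delta_*(\mu'-\mu)$. The number $\delta_*$ does not depend on $\mu$, so we may let $\mu\downarrow\mu_c$. We conclude that
\[
\delta_c\ge\delta_*\ge\frac{cW^3}{\ell^7\ln(1/\ep)}\ge\frac{cW^{14}}{\ln^8(1/\ep)},
\]
which completes the proof of Eq.~(\ref{main}).

\section{Conclusions}

We have shown that slow acoustic phonons make the doping-driven MIT of a strongly repulsive chain first order. With the hopping restored, the smallest coupling that produces phase separation next to the $U=\infty$ insulator is at most of order $t\,(\ep/t)^{1/18}$, and vanishes with the sound velocity. No condition on $W/t$ alone can therefore guarantee the continuous transition proposed in Ref.~\onlinecite{FCD}. The phonon energy must enter the criterion.

The cancellation of the static interaction found in that work is exact in our model, and appears here as Eq.~(\ref{mean}). The instability is thus different from the Wentzel-Bardeen singularity of Ref.~\onlinecite{LM}, although both end in phase separation. It arises because the confinement energy of self-trapped holes is of second order in the sound velocity, whereas their Casimir attraction is of first order and decays only as a power of the distance.

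We have not tried to optimize the exponents in Eqs.~(\ref{regime}) and (\ref{main}), and they should not be read as estimates of the true phase boundary. The argument says nothing about fast phonons, and it does not determine the correlations of the doped phase. It also uses the absence of double occupancy, which gives a meaning to the last hole of a cluster. Its extension from the $t$-$J$ chain to the Hubbard chain at finite $U$ remains open.

\end{document}
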